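\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Bundles trivialized by proper morphisms]{Vector bundles trivialized by proper morphisms on arbitrary proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a normal projective variety, a vector bundle trivialized by a proper surjection is essentially finite (Biswas--dos Santos, Antei--Mehta). We remove all hypotheses on the singularities. On any proper scheme over an algebraically closed field, the bundles so trivialized are those which come from an \'etale local system up to a finite universal homeomorphism. This yields a necessary and sufficient condition for all of them to be essentially finite. On a reduced scheme, the bundles trivialized by a given reduced connected cover are the representations of a finitely presented cocommutative Hopf algebra, and the representation category of every such Hopf algebra occurs.
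\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a connected proper $k$--scheme $X$, possibly reducible or non--reduced. Our subject is the following condition on a vector bundle $E$ over $X$.
\begin{enumerate}
\item[\textbf{(T)}] For some proper surjection $f:Y\lra X$, the bundle $f^*E$ is trivial.
\end{enumerate}

Call $E$ \emph{essentially finite} if it is associated to a torsor under a finite $k$--group scheme; for reduced $X$ this is the notion of Nori \cite{No1,No2}. Such a bundle has property (T). Biswas and dos Santos \cite{BdS1} proved the converse for smooth projective $X$. Their theorem was extended to normal projective varieties by Antei and Mehta \cite{AM}, and to normal strongly pseudo--proper stacks by Tonini and Zhang \cite{TZ1}. Without normality, it is known in positive characteristic if $f$ is required to be flat \cite[Corollary I]{TZ2}, and it is known for $k=\overline{\mathbb F}_p$ \cite[\S2]{DW}, \cite[\S4.1]{Wu}. It fails in general on the nodal cubic \cite[Example 6]{BdS2}. The analogues for $F$--divided sheaves \cite[Theorem II]{TZ2} and for isocrystals \cite{LZ} assume $X$ geometrically unibranch.

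We first determine the bundles with property (T) on every $X$. A \emph{local system} is a locally constant sheaf $\Lambda$ of finite dimensional $k$--vector spaces on the \'etale site of $X$. It defines a vector bundle $\Lambda\otimes_k\cO_X$. We call $\Lambda$ \emph{finite} if it becomes constant on a finite \'etale covering. The seminormalization of $X_\red$ is written $X^\sn$.

\begin{thm}\label{classification}
A vector bundle $E$ over $X$ has property (T) if and only if there are a local system $\Lambda$ and a finite universal homeomorphism $u:X'\lra X$ such that
\[
u^*E\cong u^*(\Lambda\otimes_k\cO_X).
\]
The local system $\Lambda=\Lambda(E)$ is unique up to isomorphism. One can take for $u$ the morphism $X^\sn\lra X$ in characteristic zero, and a power of the Frobenius morphism in positive characteristic.
\end{thm}

From this we obtain the exact range of validity of the theorem of Biswas and dos Santos.

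\begin{thm}\label{criterion}
Consider the following conditions.
\begin{enumerate}
\item[\textbf{(A)}] Every local system on $X$ is finite.
\item[\textbf{(B)}] For every connected finite \'etale covering $X_1\lra X$, each vector bundle over $X_1$ which becomes trivial on $X_1^\sn$ is trivial.
\end{enumerate}
In positive characteristic, property (T) is equivalent to essential finiteness on $X$ if and only if (A) holds. In characteristic zero, this is so if and only if (A) and (B) hold.
\end{thm}

It remains to say what replaces finite group schemes when these conditions fail. By duality, a finite group scheme is the same thing as a \emph{finite dimensional} cocommutative Hopf algebra. The answer is that one must allow those which are \emph{finitely presented} as associative algebras, and that all of them are needed. As in \cite{BdS1}, let $\cT(X)$ be the category of bundles with property (T), and $\cT_Y(X)$ that of bundles trivialized by $Y\lra X$. We write $\Rep(H)$ for the category of finite dimensional $H$--modules.

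\begin{thm}\label{hopf}
(i) Let $f:Y\lra X$ be a proper morphism such that $\cO_X\lra f_*\cO_Y$ is injective and $H^0(Y,\cO_Y)=k$. There is a finitely presented cocommutative Hopf algebra $H_f$ such that $E\mapsto H^0(Y,f^*E)$ induces a tensor equivalence
\[
\cT_Y(X)\simeq\Rep(H_f).
\]

(ii) For every finitely presented cocommutative Hopf algebra $H$ there is a projective variety $X$, whose normalization is a projective space $\PP^N$, with a tensor equivalence
\[
\cT(X)=\cT_{\PP^N}(X)\simeq\Rep(H).
\]
\end{thm}

The hypotheses of (i) hold if $f$ is surjective, $X$ and $Y$ are reduced, and $Y$ is connected. For reduced $X$, every object of $\cT(X)$ is trivialized by such a morphism (Lemma \ref{connected}). The theorem also explains condition (B).

\begin{cor}\label{lie}
If $X$ is reduced and $k$ has characteristic zero, there is a finitely presented Lie algebra $\mathfrak g(X)$ such that $\cT_{X^\sn}(X)\simeq\Rep(\mathfrak g(X))$. Thus (B) holds if and only if none of the Lie algebras $\mathfrak g(X_1)$ has a non--trivial finite dimensional representation.
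\end{cor}

\textbf{Remarks:} (a) Condition (B) is automatic for seminormal $X$. Condition (A) holds if $X$ is geometrically unibranch or $k=\overline{\mathbb F}_p$ (see the end of Section \ref{sec2}). So Theorem \ref{criterion} contains the theorems of \cite{BdS1} and \cite{AM}. Arbitrary ground fields are treated in Section \ref{fields}.

(b) Local systems are the continuous representations of the pro--\'etale fundamental group \cite[\S7]{BS} on discrete finite dimensional $k$--vector spaces, and (A) says that these have finite image. For the structure of this group on singular schemes, see \cite{YZ}.

(c) Theorem \ref{hopf}(i) has content even for smooth $X$, since the group scheme of $\cT_Y(X)$ can be infinite when $f$ is inseparable \cite[Theorem 1]{BdS2}.

(d) Theorems \ref{classification} and \ref{criterion} hold for non--reduced $X$, but we do not claim the interpretation of (B) by Lie algebras in that case.

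\subsection{Notation and conventions}\label{conventions}

We write $\Fr$ for the absolute Frobenius morphism in characteristic $p>0$, and set $\Fr=\mathrm{id}$ in characteristic zero. A quasi--coherent sheaf on a $k$--scheme $Z$ is \emph{free} if it is isomorphic to $V\otimes_k\cO_Z$ for a vector space $V$ of any dimension. We often write $E|_Z$ for a pull--back. The $n$--fold fiber product of $Y$ over $X$ is $Y^{[n]}$, and $\Mod(R)$ is the category of all left $R$--modules.

We use three standard facts about a finite universal homeomorphism $u:X'\lra X$. It identifies the \'etale sites. In characteristic zero, $X^\sn\lra X$ factors through $u$, by the universal property of the seminormalization. In characteristic $p$, over any ground field, there are $m\ge0$ and $v:X\lra X'$ with $uv=\Fr^m$ and $vu=\Fr^m$; indeed, the kernel of $\cO_X\lra u_*\cO_{X'}$ is nilpotent and its image contains all $p^n$--th powers for large $n$ \cite[Proposition 6.6]{Ko}.

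\section{The local system of a bundle with property (T)}\label{sec2}

\begin{lem}\label{connected}
Every $E\in\cT(X)$ is trivialized by a finite surjection $Y\lra X$ with $Y$ reduced and connected.
\end{lem}

\begin{proof}
If $f:Y\lra X$ is proper, a trivialization of $f^*E$ and its inverse descend to $\Spec(f_*\cO_Y)$ by the projection formula. So we may take $f$ finite and $Y$ reduced. If $Y$ is disconnected, then, $X$ being connected, two different components contain closed points $y_1,y_2$ with the same image. Change the trivialization on one of them by a constant matrix so that it takes the same value at $y_1$ and $y_2$. It then descends to the finite $X$--scheme obtained by identifying $y_1$ with $y_2$, which is reduced and has fewer connected components.
\end{proof}

\subsection{The group of a finite morphism}

Let $f:Y\lra X$ be finite and surjective, with $Y$ connected. The next construction is in the spirit of [SGA 1, IX, \S5].

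\begin{dfn}
The group $\Gamma_f$ has one generator for each connected component of $Y^{[2]}$. Writing $\gamma:Y^{[2]}\lra\Gamma_f$ for the resulting locally constant map, we impose the relation
\[
\gamma(y,y')\gamma(y',y'')=\gamma(y,y'')
\]
for each connected component of $Y^{[3]}$.
\end{dfn}

This is a finite presentation, and $\gamma(y',y)=\gamma(y,y')^{-1}$.

\begin{lem}\label{cover}
There are a $\Gamma_f$--torsor $\widetilde X\lra X$ for the \'etale topology and an $X$--morphism $s:Y\lra\widetilde X$ such that $s(y')=s(y)\gamma(y,y')$ on $Y^{[2]}$.
\end{lem}

\begin{proof}
For an $X$--scheme $T$, let $\widetilde X(T)$ be the set of locally constant maps $h:Y_T\lra\Gamma_f$ with $h(y)=\gamma(y,y')h(y')$ on $Y_T\times_TY_T$. This is a sheaf with a right action of $\Gamma_f$. For two sections $h_1,h_2$, the map $h_1^{-1}h_2$ is constant on the fibers of the closed surjection $Y_T\lra T$, so it comes from a locally constant map on $T$.

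A closed point of $X$ has an \'etale neighborhood $(U,x)$ such that $Y_U=\coprod Y_i$, where $Y_i$ has a single point $y_i$ above $x$. The finite $U$--scheme $Y_i\times_UY_j$ also has a single point above $x$. After shrinking $U$, the map $\gamma$ is therefore constant on it, and $h|_{Y_i}=\gamma(y_i,y_1)$ defines an element of $\widetilde X(U)$. Hence $\widetilde X$ is a torsor. It is a scheme by descent for separated \'etale morphisms \cite[Tag 02W8]{SP}. Finally, put $s(y)=\gamma(-,y)$.
\end{proof}

A representation $\rho:\Gamma_f\lra\GL(V)$, of any dimension, gives a flat quasi--coherent sheaf $E_\rho=\widetilde X\times^{\Gamma_f}V$ on $X$. It is free on $\widetilde X$, and $s$ defines an isomorphism $\sigma_\rho:V\otimes\cO_Y\lra f^*E_\rho$.

Let $\mathcal A_f\subseteq f_*\cO_Y$ be the algebra of functions whose two pull--backs to $(Y^{[2]})_\red$ agree, and put $X_f=\Spec(\mathcal A_f)$. (This is Manaresi's description of the weak normalization \cite{Ma}.) The morphism $Y\lra X_f$ is surjective and identifies any two closed points in the same fiber of $f$. So $X_f\lra X$ is finite and bijective on closed points, that is, a finite universal homeomorphism.

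We allow infinite rank in the next statement, as this is needed in Section \ref{sec5}.

\begin{prp}\label{descent}
Let $E$ be a flat quasi--coherent sheaf on $X$, and $\sigma:V\otimes\cO_Y\lra f^*E$ an isomorphism. There are a representation $\rho:\Gamma_f\lra\GL(V)$ and an isomorphism $E_\rho|_{X_f}\cong E|_{X_f}$ carrying $\sigma_\rho$ to $\sigma$.
\end{prp}

\begin{proof}
The automorphism $g(y,y')=\sigma(y)^{-1}\sigma(y')$ of $V\otimes\cO_{Y^{[2]}}$ satisfies $g(y,y')g(y',y'')=g(y,y'')$. It is constant on each connected component of the reduced proper scheme $(Y^{[2]})_\red$, and its values define $\rho$. Since $\sigma_\rho(y)^{-1}\sigma_\rho(y')=\rho(\gamma(y,y'))$, the two pull--backs of $\theta=\sigma\sigma_\rho^{-1}$ to $(Y^{[2]})_\red$ agree. As $E$ is flat, the map $E_\rho\lra E\otimes f_*\cO_Y$ adjoint to $\theta$ factors through $E\otimes\mathcal A_f$. The same applies to $\theta^{-1}$. The two resulting maps over $X_f$ are mutually inverse, because they are restrictions of $f_*\theta$ and $f_*\theta^{-1}$.
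\end{proof}

\subsection{Proof of Theorem \ref{classification}}

\begin{lem}\label{ff}
(i) A local system on a normal variety is finite. Hence every local system on $X$ becomes constant after a finite surjective base change.

(ii) If $X$ is reduced, the functor $\Lambda\mapsto\Lambda\otimes\cO_X$ is fully faithful.
\end{lem}

\begin{proof}
(i) Take a connected component of the \'etale covering which parametrizes bases of the local system. It is normal, hence irreducible, so it has one point above the generic point. It therefore has finitely many sheets. For the second assertion, normalize $X_\red$.

(ii) It suffices to show that a global section $t$ of $\Lambda\otimes\cO_X$ is a section of $\Lambda$. Choose a finite surjection $Y\lra X$ with $Y$ reduced and $\Lambda|_Y$ constant. As $Y$ is proper, $t|_Y$ is a section of $\Lambda|_Y$. Let $U$ be an affine \'etale $X$--scheme on which $\Lambda$ is constant. The coordinates of $t|_U$ are locally constant on $Y_U$, so they take finitely many values on $U(k)$. Since $U$ is reduced, they are locally constant.
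\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The condition is necessary by Lemma \ref{connected} and Proposition \ref{descent}, and sufficient by Lemma \ref{ff}(i). If $\Lambda$ and $\Lambda'$ both satisfy it, their bundles become isomorphic on a reduced scheme $X'$ which is finite and universally homeomorphic over $X$. Then $\Lambda\cong\Lambda'$ on $X'$ by Lemma \ref{ff}(ii), and hence on $X$. The last assertion follows from the facts recalled in Section \ref{conventions}.
\end{proof}

\textbf{Remarks:} (1) If $X$ is geometrically unibranch, its normalization is a universal homeomorphism, so (A) holds by Lemma \ref{ff}(i).

(2) Applied to $\Lambda\otimes\cO_X$, the proof shows that every local system comes from a representation of some $\Gamma_f$. Its monodromy group is thus finitely generated. In particular (A) holds if $k=\overline{\mathbb F}_p$.

\section{Essential finiteness}

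\subsection{Proof of Theorem \ref{criterion}}

The following lemma goes back to \cite[1.2]{LS} and to the Frobenius arguments of \cite{BdS1} and \cite{TZ1}. We give a proof because $X$ may be non--reduced.

\begin{lem}\label{ef}
For a vector bundle $E$ of rank $r$ over $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is essentially finite.
\item[(ii)] For some $m$, a finite \'etale covering trivializes $(\Fr^m)^*E$.
\item[(iii)] For some $m$ and some finite local system $\Lambda$, we have $(\Fr^m)^*E\cong(\Fr^m)^*(\Lambda\otimes\cO_X)$.
\end{enumerate}
A direct summand of an essentially finite bundle is essentially finite.
\end{lem}

\begin{proof}
Let $\varphi:\GL_r\lra\GL_r$ be the $k$--homomorphism raising the entries to the power $p$, or the identity in characteristic zero. It is finite and faithfully flat, and $\Fr^*$ is extension of the structure group along $\varphi$.

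If $E$ is associated to a torsor $P$ under a finite group scheme $G$, a power $\varphi^m$ kills the image of the identity component $G^0$. Then $P/G^0$ trivializes $(\Fr^m)^*E$, so (i) implies (ii). If (iii) holds, the structure group of $(\Fr^m)^*E$ reduces to a finite group $G\subset\GL_r(k)$. That of $E$ then reduces to the finite group scheme $(\varphi^m)^{-1}(G)$, which gives (i).

Assume (ii), with a connected Galois covering $X_1\lra X$ of group $G$. The algebra $A=H^0(X_1,\cO_{X_1})$ is local Artin with residue field $k$. In characteristic $p$, the bundle $(\Fr^m)^*E$ is given by a cocycle $G\lra\GL_r(A)$. A high power of $\varphi$ turns it into a homomorphism $G\lra\GL_r(k)$, and (iii) follows since $k$ is perfect. In characteristic zero, put $M=H^0(X_1,E)$ and $V=M\otimes_Ak$. A $G$--equivariant $k$--linear section of $M\lra V$ gives an equivariant isomorphism $V\otimes\cO_{X_1}\cong E|_{X_1}$, whence (iii).

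The last assertion follows from (ii): since $A$ is local, a summand of a trivial bundle over $X_1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{ef} and Theorem \ref{classification}, $\Lambda(E)$ is finite if $E$ is essentially finite, and the converse holds in positive characteristic. Since $\Lambda(\Lambda\otimes\cO_X)=\Lambda$, condition (A) is always necessary, and it is sufficient in positive characteristic.

Let the characteristic be zero. Assume (A) and (B), and let $E\in\cT(X)$. Choose a connected finite \'etale covering $X_1$ on which $\Lambda(E)$ is constant. Then $E$ is trivial on $X_1^\sn$ by Theorem \ref{classification}, hence on $X_1$ by (B). So $E$ is essentially finite.

Conversely, assume that all objects of $\cT(X)$ are essentially finite. Let $q:X_1\lra X$ be a connected finite \'etale covering, and $E_1$ a bundle over $X_1$ which is trivial on $X_1^\sn$. On a Galois closure $X_2$, the bundle $q_*E_1$ becomes the sum of the pull--backs of $E_1$ by the $X$--morphisms $X_2\lra X_1$. It is therefore trivial on $X_2^\sn$, and so it is essentially finite. Being a summand of $q^*q_*E_1$, the bundle $E_1$ is essentially finite too. By Lemma \ref{ef}, $E_1\cong\Lambda\otimes\cO_{X_1}$ for some $\Lambda$. The uniqueness in Theorem \ref{classification} shows that $\Lambda$ is constant, which proves (B).
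\end{proof}

\subsection{The case of open morphisms}

Even if (A) fails, suitable morphisms trivialize only essentially finite bundles. For schemes, the following result extends \cite[Corollary I]{TZ2}, which treats flat morphisms in positive characteristic.

\begin{prp}\label{open}
Let $f:Y\lra X$ be proper, surjective and universally open, and let $E\in\cT_Y(X)$. Then $\Lambda(E)$ is finite. Moreover, $E$ is essentially finite in each of the following cases: $k$ has positive characteristic; $X$ is seminormal; $X$ is reduced and $f$ is flat.
\end{prp}

\begin{proof}
Each connected component of $Y$ surjects onto $X$, so we may take $Y$ connected. For the first assertion we may also take $f$ finite, since the finite part of its Stein factorization is universally open. Every connected component of $Y^{[2]}$ then surjects onto $Y$ by the first projection. Given two components, we can thus choose a closed point $(y,y')$ in the first and a point $(y',y'')$ in the second. So the finite generating set of $\Gamma_f$ is closed under multiplication, and $\Gamma_f$ is finite. Hence $\Lambda(E)$ is finite. The first two cases follow from Theorem \ref{classification} and Lemma \ref{ef}.

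Now let $f$ be proper and flat, $X$ reduced, and the characteristic zero. After a finite \'etale base change we may assume that $E$ is trivial on $X^\sn$, and again that $Y$ is connected. A section $t$ of $E|_{X^\sn}$ has a value $t(x)$ in the fiber of $E$ at each $x\in X(k)$. Choose a section $t'$ of $f^*E$ with $t'(y)=t(f(y))$ at one point $y\in Y(k)$. This equality holds at all closed points, because $E$ is trivial on the connected proper scheme $Y\times_XX^\sn$.

By [EGA IV, 17.16.2 and 18.12.1], $X$ is covered by \'etale schemes $U$ admitting a finite locally free $W\lra U$, of degree $d>0$, with an $X$--morphism $W\lra Y$. The section $d^{-1}\mathrm{Tr}_{W/U}(t'|_W)$ of $E|_U$ has the same values as $t$ at closed points. As $X$ is reduced, these sections glue. Applying this to a basis of $E|_{X^\sn}$, we see that $E$ is trivial.
\end{proof}

\subsection{Arbitrary ground fields}\label{fields}

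Let $X_0$ be a reduced connected proper scheme over any field. Let $k$ be an algebraic closure of the field $k_0=H^0(X_0,\cO_{X_0})$, and put $X=X_0\otimes_{k_0}k$. This scheme is connected but possibly non--reduced. On $X_0$, essentially finite means pulled back from a finite gerbe over $k_0$ \cite[Theorem 7.9]{BV}.

\begin{prp}
A vector bundle $E$ over $X_0$ has property (T), respectively is essentially finite, if and only if the same is true of $E|_X$. The two properties are equivalent on $X_0$ if and only if they are equivalent on $X$.
\end{prp}

\begin{proof}
For (T), descend a trivialization to a finite extension of $k_0$. If $E$ is essentially finite then so is $E|_X$, as finite gerbes over $k$ are neutral.

Suppose $E|_X$ is essentially finite. By Lemma \ref{ef} there are a finite \'etale covering $X_1\lra X_0$ and an $m$ such that $(\Fr^m)^*E|_{X_1}$ becomes trivial after a finite purely inseparable extension of scalars. Increasing $m$, we may assume that it is trivial. By the two lemmas of \cite[\S1]{TZ1}, a bundle over $X_0$ is essentially finite if one of its Frobenius pull--backs is trivialized by a torsor under a finite group scheme. So $E$ is essentially finite.

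Finally, suppose $E'\in\cT(X)$ is not essentially finite. By Lemma \ref{ef} we may replace it by a Frobenius pull--back, and so assume it defined over a finite Galois extension of $k_0$. Its direct image on $X_0$ becomes, over $k$, the sum of the conjugates of $E'$. This sum has property (T), and it is not essentially finite by Lemma \ref{ef}.
\end{proof}

\section{Reduction of Theorem \ref{hopf}(i) to pure morphisms}

A finite morphism $Z\lra X$ is \emph{pure} if the map $\cO_X\lra\cO_Z$ of $\cO_X$--modules is universally injective. Quasi--coherent sheaves satisfy effective descent along pure morphisms \cite[Tag 08WE]{SP}, but not along general finite surjections. We shall enlarge $Y$ to a pure $X$--scheme which trivializes the same sheaves.

\subsection{Universal homeomorphisms}

In characteristic zero, the next lemma is closely related to the description of subintegral elements by Roberts and Singh \cite{RS}.

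\begin{lem}\label{local}
Let $\Spec(B)\lra\Spec(A)$ be a finite universal homeomorphism, with $A$ noetherian. There is a surjection of finite $A$--algebras $B'\lra B$ with nilpotent kernel such that $A\lra B'$ has an $A$--linear retraction.
\end{lem}

\begin{proof}
Suppose first that $B$ is generated by one element, so that $W=\Spec(B)$ is a closed subscheme of $P=\PP^1_A$ contained in $\mathbb A^1_A$. Since $W\lra\Spec(A)$ is radicial, the inverse image of $W$ in $\PP^1_B$ is supported on a section, and its complement is affine. By Chevalley's theorem [EGA II, 6.7.1], $P\setminus W$ is affine. Writing $W_n$ for the infinitesimal neighborhoods of $W$ in $P$, we get a surjection
\[
\varinjlim_n\mathrm{Ext}^1_P(\cO_{W_n},\cO(-2))=H^1_W(P,\cO(-2))\lra H^1(P,\cO(-2))=A.
\]
Choose $\xi\in\mathrm{Ext}^1_P(\cO_{W_n},\cO(-2))$ mapping to $1$. The Yoneda product with $\xi$ is an $A$--linear map $H^0(\cO_{W_n})\lra A$ sending $1$ to $1$. We take $B'=H^0(\cO_{W_n})$.

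In general, let $b_1,\dots,b_r$ generate $B$. Apply the above to each subalgebra $A[b_i]\subseteq B$ to get $B_i'$, and let $B'=B_1'\otimes_A\cdots\otimes_AB_r'$, with the product of the retractions. The kernel of $B'\lra B$ is nilpotent because both spectra are homeomorphic to $\Spec(A)$.
\end{proof}

\begin{lem}\label{global}
Let $u:Z'\lra Z$ be a finite universal homeomorphism of proper $k$--schemes. There is a nilpotent thickening of $Z$--schemes $Z'\subseteq Z^+$, with $Z^+$ finite and pure over $Z$, such that every flat quasi--coherent sheaf $E$ on $Z$ which is free on $Z'$ is free on $Z^+$.
\end{lem}

\begin{proof}
Put $\mathcal B=u_*\cO_{Z'}$, and cover $Z$ by finitely many affine opens $i_j:U_j\lra Z$. Let $\mathcal B'_j\lra\mathcal B|_{U_j}$ be given by Lemma \ref{local}, with kernel $\mathcal N_j$. Let $\mathcal C$ be the fiber product of the algebras $\mathcal B$ and $\prod_ji_{j*}\mathcal B'_j$ over $\prod_ji_{j*}(\mathcal B|_{U_j})$. It is quasi--coherent, and it has ideals
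\[
\mathcal I_n=\prod_ji_{j*}(\mathcal N_j^n)\qquad(n\ge1),
\]
which vanish for large $n$. As the $i_j$ are affine, $\mathcal C/\mathcal I_1=\mathcal B$, and $\mathcal G_n=\mathcal I_n/\mathcal I_{n+1}$ is a $\mathcal B$--module with $H^1(Z,\mathcal G_n)=0$. Note that $\mathcal C$ is integral over $\cO_Z$.

We construct coherent subalgebras $\mathcal C_n\subseteq\mathcal C/\mathcal I_n$, surjecting onto $\mathcal B$, such that $E\otimes\mathcal C_n$ is a free $\mathcal C_n$--module for every $E$ as in the statement. Start with $\mathcal C_1=\mathcal B$. Given $\mathcal C_n$, integrality provides a coherent subalgebra $\mathcal D\subseteq\mathcal C/\mathcal I_{n+1}$ with image $\mathcal C_n$. The kernel $\mathcal M$ of $\mathcal D\lra\mathcal C_n$ is a coherent $\mathcal B$--submodule of $\mathcal G_n$. Since $H^1(Z,\mathcal M)$ is finite dimensional and $H^1(Z,\mathcal G_n)=0$, there is a coherent $\mathcal B$--module $\mathcal M'$, with $\mathcal M\subseteq\mathcal M'\subseteq\mathcal G_n$, such that $H^1(Z,\mathcal M)\lra H^1(Z,\mathcal M')$ is zero. Put $\mathcal C_{n+1}=\mathcal D+\mathcal M'$. This is an extension of $\mathcal C_n$ by $\mathcal M'$.

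If $E\otimes\mathcal B\cong V\otimes_k\mathcal B$, the boundary map $H^0(E\otimes\mathcal C_n)\lra H^1(E\otimes\mathcal M')$ factors through
\[
H^1(E\otimes\mathcal M)=V\otimes H^1(\mathcal M)\lra V\otimes H^1(\mathcal M')=H^1(E\otimes\mathcal M'),
\]
so it is zero. A basis of $E\otimes\mathcal C_n$ therefore lifts to $E\otimes\mathcal C_{n+1}$. The lift is a basis, since $E$ is flat and $\mathcal M'$ is nilpotent.

For large $n$ we have $\mathcal C_n\subseteq\mathcal C$, and we set $Z^+=\Spec(\mathcal C_n)$. Over $U_j$ the algebra $\mathcal C_n$ maps to $\mathcal B'_j$, so $\cO_Z\lra\mathcal C_n$ splits there. Hence $Z^+$ is pure.
\end{proof}

\subsection{The general case}

\begin{prp}\label{pure}
Let $f:Y\lra X$ be finite, with $Y$ connected and $\cO_X\lra f_*\cO_Y$ injective. Then $f$ factors through a connected, finite and pure $X$--scheme $Y^+$ such that every flat quasi--coherent sheaf on $X$ which is free on $Y$ is free on $Y^+$.
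\end{prp}

\begin{proof}
The morphism $Y\times\Gamma_f\lra\widetilde X$, $(y,\delta)\mapsto s(y)\delta$, is an \'etale base change of $f$, so it is finite and schematically dominant. Choose a quasi--compact open $\Omega\subseteq\widetilde X$ surjecting onto $X$. Its inverse image lies in $Y\times D$, where $D$ is the set of products of at most $n$ generators, for some $n$. Let $Z\subseteq\widetilde X$ be the schematic image of $Y\times D$.

The scheme $Z$ is separated and quasi--finite over $X$, and is the image of a finite $X$--scheme. So it is finite over $X$. It is connected, because $s(Y)\delta$ meets $s(Y)\gamma\delta$ for each generator $\gamma$. It contains $\Omega$ as an open subscheme, and $\Omega\lra X$ is faithfully flat, so $Z$ is pure over $X$.

Put $Z'=Z\times_XX_f$. Then $f$ factors through $Z'$. By Proposition \ref{descent}, a flat quasi--coherent sheaf which is free on $Y$ is free on $Z'$, since each $E_\rho$ is free on $\widetilde X$. Apply Lemma \ref{global} to $Z'\lra Z$ and take $Y^+=Z^+$.
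\end{proof}

\section{Tannakian properties}\label{sec5}

\subsection{Proof of Theorem \ref{hopf}(i)}

Replacing $Y$ by $\Spec(f_*\cO_Y)$ changes neither the hypotheses nor $\cT_Y(X)$, so we take $f$ finite. Let $\cF$ be the category of flat quasi--coherent sheaves on $X$ which are free on $Y$. Since $H^0(Y,\cO_Y)=k$, the formula $\omega(E)=H^0(Y,f^*E)$ defines a tensor functor from $\cF$ to vector spaces, and $f^*E=\omega(E)\otimes\cO_Y$. As $E$ embeds in $\omega(E)\otimes f_*\cO_Y$, the objects with $\dim\omega(E)<\infty$ are exactly those of $\cT_Y(X)$. We shall identify $\cF$ with $\Mod(H_f)$.

\smallskip
\emph{Step 1: $\cF$ has kernels, and $\omega$ preserves them.} If $\alpha$ is an arrow of $\cF$, then $f^*\alpha=\omega(\alpha)\otimes1$, so $f^*\mathrm{Coker}(\alpha)$ is free. Flatness descends along finite injective homomorphisms of noetherian rings \cite{Fe1}, \cite[Tag 0530]{SP}, so $\mathrm{Coker}(\alpha)$ is flat. Consequently $\mathrm{Im}(\alpha)$ and $\mathrm{Ker}(\alpha)$ are flat, and their formation commutes with $f^*$.

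\smallskip
\emph{Step 2: the algebra of cocycles.} Take $Y^+$ as in Proposition \ref{pure}, and let $B_n$ be the finite dimensional algebra of global functions on $(Y^+)^{[n]}$. Let $R$ be the associative $k$--algebra which is universal for having an invertible element $g\in B_2\otimes R$ with
\[
p_{12}^*g\cdot p_{23}^*g=p_{13}^*g\quad\text{in }B_3\otimes R.
\]
It is finitely presented: as generators we take the coordinates of $g$ and $g^{-1}$ in a basis of $B_2$. In fact those of $g$ suffice, since $g^{-1}$ is obtained from $g$ by exchanging the two factors of $(Y^+)^{[2]}$.

An $R$--module structure on a vector space $V$ is the same as a descent datum on $V\otimes\cO_{Y^+}$. Descent along the pure morphism $Y^+\lra X$, together with descent of flatness, gives a functor
\[
\Phi:\Mod(R)\lra\cF\qquad\text{with }\omega\Phi(V)=V.
\]
It is essentially surjective by Proposition \ref{pure}. Descent also identifies $\Hom(\Phi W,\Phi V)$ with
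\begin{equation}\label{homs}
\{a\in B_1\otimes\Hom_k(W,V)\ :\ p_1^*a\cdot g_W=g_V\cdot p_2^*a\}.
\end{equation}
As $B_1$ may be larger than $k$, the functor $\Phi$ need not be full. The next two steps correct this.

\smallskip
\emph{Step 3: $\omega$ is representable.} The spaces $B_1$ and $B_2$ are finite dimensional, so \eqref{homs} commutes with arbitrary products in $V$. Thus $\Phi(\prod V_i)$ is a product of the $\Phi(V_i)$ in $\cF$. With Step 1, this shows that $\cF$ has all small limits and that $\omega$ preserves them. Moreover, every element of any $\omega(E)$ is the image of $1\in R=\omega\Phi(R)$ under some arrow $\Phi(R)\lra E$. These are the hypotheses of Freyd's representability theorem \cite[V.6, Theorem 3]{ML}. So there are $P\in\cF$ and $e\in\omega(P)$ such that evaluation at $e$ is a bijection $\Hom(P,E)\lra\omega(E)$ for all $E\in\cF$.

\smallskip
\emph{Step 4: the algebra $H_f$.} As $Y^+$ is connected, $B_1$ is local. For $E\in\cF$, the $B_1$--module $H^0(Y^+,E)$ is free, and its reduction modulo the maximal ideal is $\omega(E)$. Lift $e$ to $e^+\in H^0(Y^+,P)$. Evaluation at $e^+$ gives a linear section
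\[
\tau_E:\omega(E)=\Hom(P,E)\lra H^0(Y^+,E)
\]
of the reduction map, natural in $E$. It induces a natural isomorphism $\omega(E)\otimes\cO_{Y^+}\cong E|_{Y^+}$, hence a natural $R$--module structure on $\omega(E)$. We obtain a functor $\Psi:\cF\lra\Mod(R)$ lifting $\omega$, and a natural isomorphism $\Phi\Psi\cong\mathrm{id}$ which induces the identity on $\omega$. In particular $\Psi\Phi\Psi=\Psi$.

The endofunctor $\Psi\Phi$ of $\Mod(R)$ commutes with the forgetful functor, whose endomorphism algebra is $R$. So it is restriction of scalars along an algebra endomorphism $\beta$ of $R$. Define
\[
H_f=R/(r-\beta(r):r\in R),
\]
and let $\pi:R\lra H_f$ be the projection. It is enough to let $r$ run through generators of $R$, so $H_f$ is finitely presented. The $H_f$--modules are the $R$--modules $V$ with $\Psi\Phi(V)=V$. Hence $\Psi$ and $\Phi$ are quasi--inverse equivalences between $\cF$ and $\Mod(H_f)$.

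\smallskip
\emph{Step 5: the Hopf structure.} Transport the tensor product of $\cF$ to $\Mod(H_f)$. The forgetful functor is then a symmetric tensor functor. The actions of $H_f$ on $H_f\otimes H_f$ and on the unit object therefore define a coproduct and a counit which make $H_f$ a cocommutative bialgebra, and which induce this tensor structure.

In the same way, the tensor product of descent data makes $R$ a bialgebra, with coproduct $g\mapsto g\otimes_{B_2}g$. The element $g^{-1}$ satisfies the cocycle relation over the opposite algebra of $R$, so $g\mapsto g^{-1}$ defines an anti--endomorphism $S$ of $R$. It is an antipode: this can be checked on generators, where it reads $g^{-1}g=gg^{-1}=1$.

The functor $\Mod(R)\lra\Mod(H_f)$ given by $\Phi$ is a tensor functor compatible with the forgetful functors. So it is restriction along a homomorphism of bialgebras $\iota:H_f\lra R$, and $\pi\iota=\mathrm{id}$. Now $S\iota$ is the convolution inverse of $\iota$. As $\pi$ is a homomorphism of algebras, $\pi S\iota$ is the convolution inverse of the identity of $H_f$, that is, an antipode. \qed

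\subsection{Group--like elements and the Lie algebra}

\begin{prp}\label{grouplike}
For $f$ finite as above, the group of group--like elements of $H_f$ is $\Gamma_f$.
\end{prp}

\begin{proof}
Proposition \ref{descent} attaches to $E\in\cF$ a representation $\rho_E$ of $\Gamma_f$ on $\omega(E)$, functorially and compatibly with tensor products. This gives a homomorphism of bialgebras $j:k[\Gamma_f]\lra H_f$. It is injective, since every representation $\rho$ arises from $E_\rho$.

Let $z=(z_1,z_2)$ be a $k$--point of $(Y^+)^{[2]}$. By construction $Y^+_\red$ maps to $\widetilde X\times_XX_f$, and the image of $z_2$ in $\widetilde X$ is the translate of that of $z_1$ by some $\delta\in\Gamma_f$. On the reduced connected scheme $Y^+_\red$, the trivialization $\tau_E$ agrees with the one provided by Proposition \ref{descent}, because they agree on $Y$. So $g(z)\in R$ acts on $\Psi(E)$ as $\rho_E(\delta)$ for every $E$. That is, $\pi(g(z))=j(\delta)$.

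The coordinates of $g$ span the image of a homomorphism of coalgebras $B_2^\vee\lra R$, so $R$ is a quotient of the pointed coalgebra $\bigoplus_n(B_2^\vee)^{\otimes n}$. Every group--like element of a quotient of a pointed coalgebra is the image of a group--like element \cite[5.3.5]{Mo}. Hence each group--like element of $R$ is a product of elements $g(z)$. If $h\in H_f$ is group--like, this applies to $\iota(h)$, and so $h=\pi\iota(h)$ lies in $j(\Gamma_f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
For $f:X^\sn\lra X$, the scheme $(X^\sn)^{[2]}$ is connected, so $\Gamma_f=1$. By the Cartier--Kostant theorem \cite[\S5.6]{Mo}, a cocommutative Hopf algebra over $k$ whose only group--like element is $1$ is an enveloping algebra. Thus $H_f=\mathrm U(\mathfrak g)$ for a Lie algebra $\mathfrak g=\mathfrak g(X)$.

Finitely many elements of $\mathfrak g$ generate $\mathrm U(\mathfrak g)$, and by the Poincar\'e--Birkhoff--Witt theorem they generate $\mathfrak g$. Write $\mathfrak g=\mathfrak f/\mathfrak r$ with $\mathfrak f$ free on these elements. Since $\mathrm U(\mathfrak g)$ is finitely presented, finitely many elements of $\mathfrak r$ generate the kernel of $\mathrm U(\mathfrak f)\lra\mathrm U(\mathfrak g)$. By the same theorem they generate the ideal $\mathfrak r$.
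\end{proof}

\section{Realization of Hopf algebras (conclusion of proof)}

We prove Theorem \ref{hopf}(ii) by imitating the construction of a two--dimensional complex from a presentation of a group. Let $H$ be a finitely presented cocommutative Hopf algebra.

\subsection{A presentation by finite schemes}

Choose a finite dimensional subcoalgebra $C_0\ni1$ which generates $H$, and $n\ge1$ such that $H$ is defined by relations of degree at most $n$ in $C_0$. Let $C=C_0^n$. Then $H$ is the quotient of the tensor algebra of $C$ by $1_C-1$ and by the kernel of the multiplication $C\otimes C\lra H$. Indeed, in this quotient the class of $c_1\cdots c_i\in C$, for $c_1,\dots,c_i\in C_0$ and $i\le n$, is by induction the product of the classes of the factors. So the quotient is generated by $C_0$ and satisfies the defining relations of $H$.

Let $C^2\supseteq C$ be the image of $C\otimes C$ in $H$. By cocommutativity we can form the finite schemes
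\[
S_1=\Spec\big((C^2)^\vee\big),\qquad S_2=\Spec\big((C\otimes C)^\vee\big).
\]
Write $\varepsilon$ for the counit. The homomorphisms of coalgebras sending $c\otimes c'$ to $c\,\varepsilon(c')$, to $\varepsilon(c)c'$ and to $cc'$ define morphisms $d_{01},d_{12},d_{02}:S_2\lra S_1$. The last one is schematically dominant.

For $V$ finite dimensional, an element $g\in\GL(V)(S_1)$ is a linear map $C^2\lra\mathrm{End}(V)$ which is invertible for convolution. The equation
\begin{equation}\label{triangle}
d_{01}^*g\cdot d_{12}^*g=d_{02}^*g
\end{equation}
says that $g(c)g(c')=g(cc')$ for $c,c'\in C$. It forces the invertible element $g(1)$ to be $1$, and so $g$ extends uniquely to an $H$--module structure on $V$. Conversely, an $H$--module structure gives such a $g$, the antipode supplying its inverse. Therefore $\Rep(H)$ is the tensor category of pairs $(V,g)$ satisfying \eqref{triangle}.

\subsection{Construction of the variety}

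We use Ferrand's theorems on pinching \cite[Th\'eor\`emes 2.2 and 5.4]{Fe2}. Let $A$ and $B$ be projective $k$--schemes, $A_0\subseteq A$ a closed subscheme, and $A_0\lra B$ a finite morphism. Then the push--out $A\sqcup_{A_0}B$ is a scheme with structure sheaf $\cO_A\times_{\cO_{A_0}}\cO_B$. A vector bundle over it is the same as a pair of bundles over $A$ and $B$ with an isomorphism over $A_0$. The map from $A\sqcup B$ is finite and surjective. Hence the push--out is proper, and ample line bundles on $A$ and $B$ which agree on $A_0$ glue to an ample line bundle.

Let $Z_1$ be obtained from $S_1\times\PP^1$ by pinching $S_1\times\{0,\infty\}$ to one point $\Spec(k)$. The bundle $\cO(1)$ descends to $Z_1$, using the non--vanishing homogeneous coordinate to trivialize it at $0$ and at $\infty$.

Let $\Delta\subset\PP^2$ be the coordinate triangle, with vertices $e_0,e_1,e_2$. For $i<j$, identify the side $\ell_{ij}$ through $e_i$ and $e_j$ with $\PP^1$ by $(x_i:x_j)$. The maps $d_{ij}\times\mathrm{id}$ on $S_2\times\ell_{ij}$ glue to a finite morphism $S_2\times\Delta\lra Z_1$, compatible with $\cO(1)$. We obtain projective schemes
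\[
Z=(S_2\times\PP^2)\sqcup_{S_2\times\Delta}Z_1,\qquad
Z'=(S_2\times\PP^2)\sqcup_{S_2\times\{e_0\}}\Spec(k),
\]
and a finite morphism $Z'\lra Z$. We have $H^0(Z',\cO_{Z'})=k$. Since $d_{02}$ is schematically dominant, so are $S_2\times\Delta\lra Z_1$, then $S_2\times\PP^2\lra Z$, and then $Z'\lra Z$.

Embed $Z'$ in some $\PP^N$, with $N\ge3$, by the pull--back of a sufficiently ample line bundle on $Z$, and put
\[
X=\PP^N\sqcup_{Z'}Z.
\]
This scheme is projective, and $\cO_X$ is a subsheaf of the direct image of $\cO_{\PP^N}$. So $X$ is a variety with normalization $\PP^N$.

\subsection{Proof of Theorem \ref{hopf}(ii)}

A bundle with property (T) over $\PP^N$ is essentially finite by Theorem \ref{criterion}. It is then trivial, since $\PP^N$ has trivial fundamental group scheme \cite[Chapter II]{No2}. Thus $\cT(X)=\cT_{\PP^N}(X)$. We claim that restriction gives tensor equivalences
\[
\cT_{\PP^N}(X)\simeq\cT_{Z'}(Z)=\cT_{S_2\times\PP^2}(Z)\simeq\cT_{S_2\times\Delta}(Z_1).
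\]
The inclusions $Z'\subset\PP^N$ and $S_2\times\Delta\subset S_2\times\PP^2$ induce isomorphisms on global functions, hence equivalences on trivial bundles. The two outer equivalences then follow from the description of bundles on a push--out. For the middle equality, a trivialization on $S_2\times\PP^2$ can be multiplied by an element of $\GL_r(S_2)$ so that it is constant along $S_2\times\{e_0\}$, and it then descends to $Z'$.

Let $E\in\cT_{S_2\times\Delta}(Z_1)$. As $d_{02}$ is surjective, $E$ is trivial on each fiber of $S_1\times\PP^1\lra S_1$. Since $H^1(\PP^1,\cO)=0$, it is trivial on $S_1\times\PP^1$. Now $\cT_{S_1\times\PP^1}(Z_1)$ is the tensor category of all pairs $(V,g)$ with $g\in\GL(V)(S_1)$. Here $V$ is the fiber at the pinched point, and $g$ is the transport from $(0:1)$ to $(1:0)$ by global sections on $S_1\times\PP^1$. The bundle given by $(V,g)$ is trivial on $S_2\times\Delta$ if and only if transport from $e_2$ to $e_0$ along $\ell_{02}$ equals transport through $e_1$. This is equation \eqref{triangle}. Hence $\cT(X)\simeq\Rep(H)$. \qed

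\medskip
\textbf{Remark:} Take $H=\mathrm U(\mathfrak{sl}_2)$ in characteristic zero. We obtain a projective variety with $\cT(X)\simeq\Rep(\mathrm{SL}_2)$. As $\mathrm{SL}_2$ has no non--trivial finite quotient, all essentially finite bundles over $X$ are trivial. Every local system is then constant, since its monodromy group is finitely generated and linear, hence residually finite by Malcev's theorem. All line bundles with property (T) are trivial. Also $H^1(X,\cO_X)=0$, because extensions of $\cO_X$ by $\cO_X$ lie in the semisimple category $\cT(X)$. Yet there is a non--trivial bundle of rank two with property (T). So (B) does not follow from (A), and it cannot be tested on line bundles or on $H^1(X,\cO_X)$.

\end{document}
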